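\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
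\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{On the Frobenius stability of semiample adjoint systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a semiample divisor on a smooth complex projective variety $X$. We prove that, modulo almost every prime, a cohomology class of $K_X+L$ is Frobenius-stable if and only if it is so on the generic fibre of the fibration defined by $L$. This extends Hara's theorem from ample to semiample divisors, holds for klt pairs, and needs no ordinarity assumption. As a consequence, the two conjectures of Benozzo, Brivio and Chang on $K$-globally $F$-regular reduction are equivalent to their Calabi--Yau case, and hold for varieties whose anticanonical fibres have dimension at most two. We also answer their question on the descent of $F$-complements.
\end{abstract}

\maketitle
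\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In positive characteristic, the sections of an adjoint divisor that behave as they do over $\bC$ are the \emph{Frobenius-stable} ones. For a Cartier divisor $L$ on a smooth variety $X$, the stable classes form the subspace
\[
S^i(X,K_X+L):=\bigcap_{e\geq 1}\Image\big(H^i(X,K_X+p^eL)\to H^i(X,K_X+L)\big),
\]
where the maps are the traces of Frobenius. Several Iitaka-type inequalities in characteristic $p$ assume that the fibres carry enough stable sections (\cite{Pat,Eji,BBC}). To judge how restrictive this is, one has to know which classes are stable when $X$ is the reduction of a complex variety. For ample divisors the answer is classical.

\begin{theorem}[{\cite{Hara}, see also \cite{MeS}}]\label{t-hara}
Let $L$ be an ample divisor on a smooth complex projective variety $X$. Then, modulo almost all primes, every section of $K_X+L$ is Frobenius-stable.
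\end{theorem}

The version for $\bQ$-divisors underlies the comparison of multiplier and test ideals, and the global $F$-regularity of log Fano pairs modulo large primes (\cite{SS}). At the other extreme, when $L=0$, the answer depends on the arithmetic of the prime and is the subject of the Weak Ordinarity conjecture (\cite{MS}). In this paper we treat all the intermediate cases, and show that the only obstruction lives on the generic fibre.

\begin{theorem}[see Theorem \ref{t-main}]\label{t-intro}
Let $L$ be a semiample divisor on a smooth complex projective variety $X$, with fibration $g\colon X\to Z$. Modulo almost all primes, for all $i\geq 0$ and $m\geq 1$,
\[
S^i(X,K_X+mL)=\{s\in H^i(X,K_X+mL) \text{ such that } s|_{X_\eta}\in S^i(X_\eta,K_X+mL)\},
\]
where $X_\eta$ is the generic fibre of the reduction of $g$.
\end{theorem}

The stable part of the cohomology of $X_\eta$ is allowed to be a proper non-zero subspace, and to vary with the prime. Theorem \ref{t-main} also covers klt pairs, and shows that stable classes remain stable after imposing vanishing along any vertical divisor.

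Our motivation comes from the inequality $\kappa(X,-K_X)\leq\kappa(X_y,-K_{X_y})+\kappa(Y,-K_Y)$. Benozzo, Brivio and Chang prove it in characteristic $p$ under a stability condition written $Q^0_y=k$. They also introduce \emph{$K$-globally $F$-regular} pairs (Definition \ref{d-Q0}), and predict that both conditions are met by reductions of complex varieties.

\begin{conjecture}[{\cite[Sections 1 and 8]{BBC}}]\label{c-bbc}
Let $(X,B)$ be a complex projective pair.
\begin{enumerate}
\item[(A)] Let $f\colon X\to Y$ be a fibration with klt general fibre $(X_y,B_y)$, such that $\bB(-K_X-B)$ does not dominate $Y$. Then $Q^0_y(X,B)=k$ modulo a dense set of primes.
\item[(B)] If $(X,B)$ is klt and $-K_X-B$ is semiample, then $(X,B)$ is $K$-globally $F$-regular modulo a dense set of primes.
\end{enumerate}
\end{conjecture}

In (A), the klt assumption is the multiplier ideal condition of \cite[Section 1]{BBC}. Part (B) is verified in \cite{BBC} for the Legendre family, and for fibrations with trivial moduli part whose fibres have dense $F$-split reduction. We obtain a criterion valid at every large prime.

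\begin{theorem}[see Corollary \ref{c-KGFR} and Theorem \ref{t-Q0y}]\label{t-introKGFR}
The following hold modulo almost all primes.
\begin{enumerate}
\item[(i)] A pair as in (B) is $K$-globally $F$-regular if and only if a general fibre of its anticanonical fibration is globally $F$-split.
\item[(ii)] A fibration as in (A) satisfies $Q^0_y(X,B)=k$ if and only if $(X_y,B_y)$ is $K$-globally $F$-regular.
\end{enumerate}
\end{theorem}

Hence (A) and (B) are equivalent to each other, and to the conjecture that klt Calabi--Yau pairs have dense $F$-split reduction (\cite[Remark 5.2]{SS}). We do not prove this last statement, which includes the existence of infinitely many ordinary primes for abelian varieties. Its known cases give Conjecture \ref{c-bbc} unconditionally when $B$ has standard coefficients and the anticanonical fibres have dimension at most two (Corollary \ref{c-uncond}).

Part (ii) rests on a second result, which settles a question of \cite[Section 8]{BBC}. We show that $F$-complements descend along finite morphisms whose Galois closure has degree prime to $p$ (Corollary \ref{c-descent}), and that they need not descend along separable morphisms in general (Example \ref{e-wild}). The positive case known from \cite{BBC} requires the boundary to be crepant over the target.

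\subsection{Proof idea}

Hara's proof uses Akizuki--Nakano vanishing, which fails for semiample divisors. We use the decomposition theorem in its place. After passing to a cover, $L$ is the pull-back of $\cO(1)$ by a surjection $g\colon X\to\bP^r$.

\begin{itemize}
\item[\textbf{(1)}] \textbf{Lifting to de Rham cohomology.} By \cite{DI}, every class $s$ of $K_X+L$ is the Cartier image of a de Rham class with coefficients in $F^*L$. We show that this class can be taken in the intersection complex of the Gauss--Manin system.

\item[\textbf{(2)}] \textbf{Moving the lift.} A Frobenius preimage of $s$ must come from the smallest step of the Hodge filtration. If $s$ is stable on $X_\eta$, we find a flat endomorphism which moves the lift into the subconnection generated by that step, without changing its Cartier image. It comes from the cohomology of a resolution of $X\times_{\bP^r}X$.

\item[\textbf{(3)}] \textbf{Integration by parts.} The endomorphism depends on $p$, but it belongs to the reduction of a fixed finite-dimensional algebra. Hence boundedly many derivatives suffice to express the new class through top forms, and derivatives are killed by the Cartier operator.
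\end{itemize}

Step (3) is in the spirit of the use of Picard--Fuchs equations to control zeros of Hasse invariants (\cite{Igu,Ogus2}). The comparison of flat and Higgs endomorphisms in Step (2) is suggested by \cite{Katz2,OV,LSZ}, although we do not use the Cartier transform.

\section{Preliminaries}

\subsection{Conventions and notation}

\begin{itemize}
\item A \emph{pair} $(X,B)$ is a normal variety with an effective $\bQ$-divisor such that $K_X+B$ is $\bQ$-Cartier. It is a \emph{$\bZ_{(p)}$-pair} if the Cartier index is prime to $p$. A \emph{fibration} is a projective morphism $g\colon X\to Z$ with $g_*\cO_X=\cO_Z$.
\item Finitely many objects over $\bC$ have a \emph{model} over a finitely generated subring $A\subseteq\bC$, which we take smooth over $\bZ$. For a closed point $\frp\in\Spec(A)$, we let $k$ be an algebraic closure of its residue field and $p$ its characteristic. Reductions carry the subscript $k$.
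\item A property holds for \emph{almost all $\frp$} if it holds at all closed points of a dense open subset of $\Spec(A)$. For properties of the reductions, neither this nor holding on a dense set depends on the model. We therefore enlarge and localise $A$ freely.
\item $F$ is the absolute Frobenius and $C$ is the Cartier operator on rational top forms. It commutes with pull-back and trace along finite separable field extensions.
\end{itemize}

\subsection{Traces of Frobenius morphisms}

Let $(X,B)$ be a projective $\bZ_{(p)}$-pair over an algebraically closed field $k$ of characteristic $p>0$. Let $L$ be a $\bQ$-divisor such that $N=K_X+B+L$ is Cartier. We only use exponents $e$ for which $(p^e-1)L$ is Cartier. Viewing sections as rational top forms, the trace of Frobenius is
\[
C^e\colon F^e_*\cO_X(K_X+B+p^eL)\to\cO_X(N).
\]
We let $S^i(X,B;N)\subseteq H^i(X,N)$ be the intersection of the induced images, which decrease with $e$. The same definition applies on the generic fibre of a morphism. When $N=0$ we write
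\[
T^e\colon H^0(X,(1-p^e)(K_X+B))\to k.
\]
The pair is \emph{globally $F$-split} if $1\in S^0(X,B;0)$. An \emph{$F$-complement} is a divisor $\operatorname{div}(s)/(p^e-1)$ with $T^e(s)\neq0$.

\begin{definition}[{\cite[Sections 4 and 8]{BBC}}]\label{d-Q0}
We write $Q^0(X,B)=k$ if, for every effective divisor $D\sim-m(K_X+B)$, there are arbitrarily large $e$ and sections $s$ vanishing along $D$ with $T^e(s)\neq0$.

Given a normal fibre $X_y$ of a fibration, we write $Q^0_y(X,B)=k$ if the same holds for all such $D$ not containing $X_y$, with the condition $T^e(s|_{X_y})\neq 0$ for the trace of $(X_y,B_y)$.

Suppose $-K_X-B$ is $\bZ_{(p)}$-linearly equivalent to the pull-back of an ample $\bZ_{(p)}$-Cartier divisor by a fibration. Then $(X,B)$ is \emph{$K$-globally $F$-regular} if $Q^0(X,B)=k$. By \cite[Section 8]{BBC}, this means that a general fibre is globally $F$-split and the base, with its $F$-discriminant, is globally $F$-regular.
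\end{definition}

\begin{remark}\label{r-hasse}
Let $g\colon X\to Z$ be a fibration with $K_X+B\sim_{\bZ_{(p)},Z}0$. Restrict to a smooth dense open subset of $Z$ over which $g$ and the components of $B$ are flat and the fibres are normal. There the relative trace is a section of a line bundle, the \emph{Hasse invariant}. It commutes with base change (\cite[Lemma 2.18]{PSZ}), so it is non-zero exactly at the globally $F$-split fibres. The absolute trace of the generic fibre is the composition of the relative one with the surjective trace of $k(Z)$. Thus the generic fibre is globally $F$-split if and only if one of these closed fibres is, if and only if a general one is.
\end{remark}

\subsection{The conjugate filtration}\label{ss-conj}

Let $Y$ be smooth and projective over a field $K$ of characteristic $p$. The canonical truncations of $\Omega^\bullet_{Y/K}$ define an increasing filtration $G$ on $H^j_{\dR}(Y/K)$. If the Hodge spectral sequence degenerates, then so does the conjugate one, for dimension reasons. The inverse Cartier operator then gives
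\[
\gr^G_aH^j_{\dR}(Y/K)\cong K\otimes_{F,K}H^{j-a}(Y,\Omega^a_{Y/K}).
\]
These isomorphisms are compatible with restriction of forms, products and traces, and hence with the K\"unneth formula and Poincar\'e duality. We refer to \cite[Section 7]{Katz1} and \cite[Section 2]{Katz2}.

\subsection{\texorpdfstring{$\cD$}{D}-modules modulo \texorpdfstring{$p$}{p}}\label{ss-D}

Let $P=\bP^r_A$. We denote by $\cD$ the sheaf of crystalline differential operators of $P$ over $A$. It is generated by functions and vector fields, without divided powers, and is locally Noetherian. For a smooth $A$-scheme $X$ of relative dimension $n$ and a morphism $g\colon X\to P$, the direct image is the complex of right $\cD$-modules
\[
g_+\omega_X:=Rg_*\big(\Omega^\bullet_{X/A}\otimes_{g^{-1}\cO_P}g^{-1}\cD\big)[n].
\]
Its cohomology is coherent when $g$ is projective. Morphisms from a bounded coherent complex to a bounded quasi-coherent one commute with the flat base change $A\to\bC$. Hence finitely many such morphisms, and relations among them, can be spread out from $\bC$.

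The line bundle $\cO_{P_k}(pm)=F^*\cO_{P_k}(m)$ is a left $\cD$-module through its canonical connection. For a complex $\cN$ of right $\cD$-modules we set
\[
\Phi^j_m(\cN):=\mathbf H^j\big(P,\cN\otimes^{L}_{\cD}\cO_{P_k}(pm)\big).
\]
For an $A$-flat coherent sheaf $M$, and by the projection formula, we have
\begin{equation}\label{e-Phi}
\Phi^j_m(M\otimes_{\cO}\cD)=H^j(P_k,M_k(pm)),\qquad
\Phi^j_m(g_+\omega_X)=\mathbf H^{n+j}\big(X_k,F_*\Omega^\bullet_{X_k}\otimes g^*\cO(m)\big).
\end{equation}

\begin{lemma}\label{l-exact}
Let $\cN$ be a coherent $\cD$-module. For almost all $\frp$ we have $\Phi^j_m(\cN)=0$ for all $j,m\geq1$. In particular, a given surjection of coherent $\cD$-modules induces surjections on all $\Phi^0_m$, $m\geq 1$, for almost all $\frp$.
\end{lemma}

\begin{proof}
Resolve $\cN$ on the left by finite sums of modules $\cO(-a)\otimes\cD$. Only the first $r$ terms can contribute to $\Phi^j_m$ with $j>0$. They do not contribute once $p$ exceeds the finitely many twists $a$ occurring in them. For the second statement, apply the first to the kernel.
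\end{proof}

\section{Characteristic zero}\label{s-char0}

Throughout this section and the next, $X$ is a smooth complex projective variety of dimension $n$, and $g\colon X\to P=\bP^r$ is surjective, with $r\geq1$. The fibres need not be connected. We put $d=n-r$ and $K=\bC(P)$, and write $X_\eta$ for the generic fibre. We fix $0\leq i\leq d$ and set
\[
M:=R^ig_*\omega_X,\qquad H:=H^{d+i}_{\dR}(X_\eta/K),\qquad\fE:=\End(H,\nabla),
\]
where $\nabla$ is the Gauss--Manin connection. We write $\mathrm{Fil}$ for the Hodge filtration and $E:=\gr_{\mathrm{Fil}}H$. The smallest step is $\mathrm{Fil}^dH=H^i(X_\eta,\Omega^d_{X_\eta/K})$, so $M_\eta=\mathrm{Fil}^dH\otimes\omega_K$. By \cite[Theorem 2.1]{Kol}, the sheaf $M$ is torsion-free and
\begin{equation}\label{e-kollar}
H^i(X,\omega_X\otimes g^*\cO(m))=H^0(P,M(m))\quad\text{for all }m\geq1.
\end{equation}
The left-hand side vanishes in degrees greater than $d$.

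The decomposition theorem (\cite[Th\'eor\`eme 6.2.5]{BBD}, \cite{Sai}) states that the direct image of $\omega$ by a projective morphism from a smooth variety is the direct sum of its shifted cohomology modules, and that these are semisimple. Let $\cH^j$ be the cohomology modules of $g_+\omega_X$, and let $\cM\subseteq\cH^i$ be the sum of the simple submodules with full support. Then
\[
\cM_\eta=H\otimes\omega_K\quad\text{and}\quad\End_{\cD}(\cM)=\fE.
\]
The first identification is induced by the inclusion $\Omega^\bullet_{X_\eta/K}\otimes\omega_K[-r]\subseteq\Omega^\bullet_{X_\eta/\bC}$. The last term of the de Rham complex gives a morphism $M\otimes\cD\to\cH^i\to\cM$, which restricts on $M_\eta$ to the inclusion of $\mathrm{Fil}^dH\otimes\omega_K$.

\begin{lemma}\label{l-split}
There exist an open set $V\subseteq X$ whose complement has codimension at least $i+1$, and an isomorphism $\bigoplus_j\cH^j[-j]\to g_+\omega_X$ inducing the identity on cohomology, such that $\cH^j[-j]\to(g|_V)_+\omega_V$ is zero for all $j>i$.
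\end{lemma}

\begin{proof}
Let $X_0$ be a smooth complete intersection of $i+1$ very ample divisors, and let $V=X\setminus X_0$. We have a distinguished triangle
\[
(g|_{X_0})_+\omega_{X_0}[-i-1]\to g_+\omega_X\to(g|_V)_+\omega_V.
\]
As $V$ is covered by $i+1$ affine open sets, the third complex has no cohomology in degrees $j>i$. The first arrow is therefore surjective on cohomology in these degrees. By the decomposition theorem for $X_0$, for each $j>i$ there is a morphism $\cH^j[-j]\to g_+\omega_X$ which factors through the first arrow and induces the identity on $\cH^j$. For $j\leq i$ we use any splitting given by the decomposition theorem for $X$.
\end{proof}

\begin{lemma}\label{l-algebra}
There are graded vector spaces $V_\alpha$ with $\fE=\prod_\alpha\End(V_\alpha)$, such that the induced grading $\fE=\bigoplus_a\fE^a$ has the following properties.
\begin{enumerate}
\item[(i)] $\fE^a\cdot\mathrm{Fil}^b\subseteq\mathrm{Fil}^{a+b}$, and the induced action $x\mapsto\bar x$ of $\fE$ on $E$ is faithful.
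\item[(ii)] There is an idempotent $e_0\in\fE^0$ such that $e_0H$ is the subconnection generated by $\mathrm{Fil}^dH$.
\item[(iii)] Let $W$ be a smooth projective compactification of $X\times_PX$ restricted to the locus in $P$ over which $g$ is smooth. Restriction to $X_\eta\times_KX_\eta$, the K\"unneth formula and Poincar\'e duality define maps
\[
\theta\colon H^{2d}_{\dR}(W)\to\End_K(H),\qquad\bar\theta\colon H^{d-a}(W,\Omega^{d+a}_W)\to\End_K(E).
\]
The image of $\theta$ is $\fE$, and the image of $\bar\theta$ is $\{\bar x: x\in\fE^a\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition 1.13]{Del2}, the complex variation of Hodge structure underlying $H$ is $\bigoplus_\alpha V_\alpha\otimes\mathcal L_\alpha$. Here the $V_\alpha$ are constant complex Hodge structures, and the $\mathcal L_\alpha$ are variations with irreducible, pairwise non-isomorphic local systems. Flat endomorphisms are algebraic because $\nabla$ has regular singularities. This gives the description of $\fE$ and (i). For (ii), take the projection onto the sum of those $V^a_\alpha\otimes\mathcal L_\alpha$ whose $\mathrm{Fil}^d$ is non-zero. By the global invariant cycle theorem (\cite[Th\'eor\`eme 4.1.1]{Del1}), the image of $\theta$ is $\fE$. Up to a Tate twist, $\theta$ is a morphism of Hodge structures onto $\fE$, so it is surjective on each graded piece.
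\end{proof}

\begin{lemma}\label{l-sigma}
There are an integer $\nu$ and a non-zero form $\sigma$ divisible by $x_0$, with divisor $\Sigma$ and complement $U\subseteq P$, such that:
\begin{enumerate}
\item[(i)] $g$ is smooth over $U$, and $e_0\cM(U)$ is spanned over $\cO(U)$ by the derivatives of order at most $\nu$ of elements of $M(U)$;
\item[(ii)] $\fE^0\cdot M(-\Sigma)\subseteq M$ inside $M_\eta$;
\item[(iii)] the image of $M(-2\Sigma)\otimes\cD\to\cM$ is $e_0\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) holds generically by Lemma \ref{l-algebra}(ii). Point (ii) holds after enlarging $\Sigma$, since $\fE^0$ is finite-dimensional and preserves $M_\eta$. The two submodules in (iii) have the same generic stalk. They coincide because every non-zero subquotient of $\cM$ has full support.
\end{proof}

\section{Lifting through the Cartier operator}\label{s-lift}

We spread out all the objects and morphisms of Section \ref{s-char0} over $A$. By generic freeness and Serre vanishing, we may assume the following for every $\frp$.
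\begin{itemize}
\item The sheaf $M$ is $A$-flat, $M_k=R^ig_*\omega_{X_k}$ is torsion-free, and \eqref{e-kollar} holds over $k$.
\item The Hodge and de Rham cohomology of $W$ over $A$, and of $g^{-1}(U)$ over $U$, are locally free and commute with base change.
\item Lemmas \ref{l-split} and \ref{l-sigma} hold over $A$, and Lemma \ref{l-algebra} holds over $k$. In particular $\fE_k=\prod_\alpha\End(V_{\alpha,k})$ acts faithfully on the reductions of $H$ and $E$.
\item $p>\max(n,\nu+1,\deg\sigma)$.
\end{itemize}
From now until the end of the proof of Proposition \ref{p-smooth}, the symbols $\eta,K,H,E,M_\eta$ refer to the generic point of $P_k$. We trivialise $\cO(1)$ at $\eta$ by $x_0$, so that all the spaces $H^0(P_k,M_k(m))$ are contained in $M_\eta$.

Let $\pi\colon H\to\gr^G_dH=K\otimes_{F,K}\mathrm{Fil}^dH$ be the last quotient of the conjugate filtration. Consider the composition
\[
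c\colon H\otimes\omega_K\to H^{n+i}_{\dR}(X_\eta/k)\xrightarrow{\ C\ }H^i(X_\eta,\omega_{X_k})=M_\eta.
\]
Its restriction to $M_\eta$ is the trace of Frobenius $C$. The first arrow factors through the coinvariants $(H\otimes\omega_K)\otimes_{\cD}K$, so $c$ kills derivatives. By multiplicativity of the Cartier operator,
\begin{equation}\label{e-c}
c(y\otimes\beta)=\sum_j\alpha_j\otimes C(a_j\beta)\qquad\text{if}\quad\pi(y)=\sum_ja_j\otimes\alpha_j.
\end{equation}
Localising at $\eta$ and applying $c$ defines a map $\Phi^0_m(\cM)\to M_\eta$, which we also call $c$. The next result is Step (1).

\begin{proposition}\label{p-lift}
For almost all $\frp$ and all $m\geq1$, the image of $c\colon\Phi^0_m(\cM)\to M_\eta$ contains $H^0(P_k,M_k(m))$.
\end{proposition}

\begin{proof}
The variety $X_k$ lifts to $W_2(k)$ and $p>n$. By \cite{DI}, the Cartier morphism $F_*\Omega^\bullet_{X_k}[n]\to\omega_{X_k}$ has a section in the derived category. In view of \eqref{e-Phi}, it induces a surjection
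\[
\gamma\colon\bigoplus_j\Phi^{i-j}_m(\cH^j)=\Phi^i_m(g_+\omega_X)\to H^i(X_k,\omega_{X_k}\otimes g^*\cO(m))=H^0(P_k,M_k(m)),
\]
where we use the decomposition of Lemma \ref{l-split}. We examine each summand.

If $j<i$, it vanishes by Lemma \ref{l-exact}. If $j>i$, its image under $\gamma$ restricts to zero on $V_k$, by Lemma \ref{l-split}. Restriction to $V_k$ is injective on $H^i$ of a line bundle, since the complement has codimension at least $i+1$. So this image is zero.

If $j=i$, write $\cH^i=\cM\oplus\cM'$ with $\cM'$ supported outside $U$. The image of $\Phi^0_m(\cM')$ vanishes at $\eta$, and hence is zero because $M_k$ is torsion-free.

Thus $\gamma$ is surjective on $\Phi^0_m(\cM)$. The splitting $\cH^i[-i]\to g_+\omega_X$ factors through $\tau_{\leq i}g_+\omega_X$, and the $i$-th cohomology of $(\tau_{\leq i}g_+\omega_X)\otimes^L_{\cD}K$ is $(H\otimes\omega_K)\otimes_{\cD}K$. At $\eta$ the splitting therefore induces the natural map from these coinvariants to $H^{n+i}_{\dR}(X_\eta/k)$. Hence $\gamma=c$ on $\Phi^0_m(\cM)$.
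\end{proof}

We turn to Step (2). Filter $\fE_k$ by
\[
G_a\fE_k:=\{x\text{ such that }x\,G_bH\subseteq G_{a+b}H\text{ for all }b\}.
\]
This filtration is finite, and $\gr^G\fE_k$ is a subring of $\End_K(\gr^GH)=\End_K(K\otimes_{F,K}E)$.

\begin{lemma}\label{l-symbols}
The assignment $x\mapsto1\otimes\bar x$ is an isomorphism of graded rings $\fE_k\to\gr^G\fE_k$.
\end{lemma}

\begin{proof}
Let $x\in\fE^a_k$, and write $\bar x=\bar\theta(\xi)$ with $\xi\in H^{d-a}(W_k,\Omega^{d+a})$. The conjugate spectral sequence of $W_k$ degenerates, so there is $\tilde\xi\in G_{d+a}H^{2d}_{\dR}(W_k/k)$ with symbol $1\otimes\xi$. Passing from absolute forms on $W_k$ to relative forms on $X_\eta\times_KX_\eta$ is a morphism of complexes, and it commutes with the inverse Cartier operators. By \S\ref{ss-conj}, the element $\theta(\tilde\xi)\in\fE_k$ lies in $G_a\fE_k$ and has symbol $1\otimes\bar x$.

Hence the assignment takes values in $\gr^G\fE_k$. It is an injective $p$-linear ring homomorphism between spaces of the same dimension over the perfect field $k$, so it is bijective.
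\end{proof}

\begin{proposition}\label{p-move}
For every idempotent $\epsilon\in\fE^0_k$ there exist $u\in\epsilon e_0\fE_k$ and an idempotent $\epsilon'\in\fE^0_k$ such that
\[
u\,\epsilon e_0=\epsilon e_0,\qquad\pi\circ u=(1\otimes\epsilon')\circ\pi,\qquad c\circ u=\epsilon'\circ c.
\]
\end{proposition}

\begin{proof}
Consider the right ideal $\mathfrak r=\epsilon e_0\fE_k$. By Lemma \ref{l-symbols}, $\gr^G\mathfrak r$ corresponds to a graded right ideal of $\prod_\alpha\End(V_{\alpha,k})$. Such an ideal consists of the endomorphisms with image in given graded subspaces, so it is generated by an idempotent $\epsilon'$ of degree zero.

Choose $u\in\mathfrak r\cap G_0\fE_k$ with symbol $1\otimes\bar\epsilon'$. Then $u^2-u\in G_{-1}\fE_k$ is nilpotent. Replacing $u$ by $u^{p^N}$ with $N\gg0$, we may assume that $u$ is idempotent. The ideals $u\fE_k\subseteq\mathfrak r$ have the same associated graded, so they are equal, which gives the first identity. The second holds by the choice of symbol, and the third follows from the second by \eqref{e-c}.
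\end{proof}

\section{Proof of the main theorem}

We first treat the situation of Sections \ref{s-char0} and \ref{s-lift}.

\begin{proposition}\label{p-smooth}
For almost all $\frp$ the following holds. Put
\[
N:=\bigcap_eC^e(M_\eta),\qquad\Gamma:=\bigoplus_{m\geq1}\big(H^0(P_k,M_k(m))\cap N\big).
\]
Then, for every non-zero form $h\in k[x_0,\dots,x_r]$, we have $\Gamma\subseteq C^e(h\Gamma)$ for all $e\gg0$.
\end{proposition}

Here $C^e$ sends degree $p^em$ to degree $m$, and is zero in the other degrees.

\begin{proof}
By Lemmas \ref{l-exact} and \ref{l-sigma}(iii), we may assume that
\begin{equation}\label{e-surj}
H^0(P_k,M_k(pm)(-2\Sigma))\to\Phi^0_m(e_0\cM)
\end{equation}
is surjective for all $m\geq1$. We also assume the conclusion of Proposition \ref{p-lift}.

\smallskip\noindent\emph{One Frobenius step.}
Let $\epsilon\in\fE^0_k$ be an idempotent, and take $u,\epsilon'$ as in Proposition \ref{p-move}. Since $e_0$ is the identity on $M_\eta$, the element $u$ is the identity on $\epsilon M_\eta$. Therefore $C(\epsilon M_\eta)\subseteq\epsilon'M_\eta$.

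Conversely, let $s\in H^0(P_k,M_k(m))\cap\epsilon'M_\eta$ with $m\geq1$. Write $s=c(\xi)$ with $\xi\in\Phi^0_m(\cM)$. We have $u\xi\in\epsilon\,\Phi^0_m(e_0\cM)$, so $u\xi$ is $\epsilon$ applied to the image of some section $t$ under \eqref{e-surj}. Then
\begin{equation}\label{e-step}
s=\epsilon'c(\xi)=c(u\xi)=C(\epsilon t),\qquad\epsilon t\in H^0(P_k,M_k(pm)(-\Sigma))\cap\epsilon M_\eta,
\end{equation}
where the last assertion is Lemma \ref{l-sigma}(ii). As $m$ varies, these sections $s$ span $\epsilon'M_\eta$ over $K$. Since $C(\epsilon M_\eta)$ is a $K$-subspace, it equals $\epsilon'M_\eta$.

Starting from $\epsilon=1$, we find that every $C^e(M_\eta)$ is the image of an idempotent of $\fE^0_k$. The same is then true of $N$. From now on we fix $\epsilon$ with $N=\epsilon M_\eta$. As $C(N)=N$, we also have $N=\epsilon'M_\eta$, and \eqref{e-step} says that $\Gamma\subseteq C(\sigma\Gamma)$. Multiplying by $\sigma^a$ gives $\sigma^a\Gamma\subseteq C(\sigma^{pa+1}\Gamma)$. By iteration, for every $a\geq0$,
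\begin{equation}\label{e-sigma}
\Gamma\subseteq C^e(\sigma^a\Gamma)\quad\text{for all }e\gg0.
\end{equation}

\smallskip\noindent\emph{Vanishing along a divisor in $U_k$.}
Let $z_j=x_j/x_0$, let $dz=dz_1\wedge\dots\wedge dz_r$, and put $N_U:=\epsilon M_k(U_k)$. We claim that for every non-zero polynomial $b\in k[z]$ there is a non-zero $b'\in k[z]$ with
\[
b'N_U\subseteq C(bN_U)\qquad\text{and}\qquad\deg b'\leq\frac{\nu+1}{p}\deg b.
\]
Let $\cN$ be the $\cD_k(U_k)$-module generated by $bN_U$. Since $c$ kills derivatives, $c(\cN)=C(bN_U)$. For a coordinate derivation $\partial$ we have
\[
b^{j+1}\nabla_\partial y=b\,\nabla_\partial(b^jy)-j\,\partial(b)\,b^jy.
\]
By induction on $j$, the module $\cN$ contains $b^{j+1}$ times every derivative of order at most $j$ of an element of $N_U$. By Lemma \ref{l-sigma}(i), it contains $b^{\nu+1}\epsilon e_0\cM_k(U_k)$.

Write $b^{\nu+1}=\sum_\lambda b_\lambda^pz^\lambda$ with $0\leq\lambda_j\leq p-1$, and choose $\lambda$ with $b':=b_\lambda\neq0$. Then $b'$ satisfies the degree bound. For the monomial $w=\prod_jz_j^{p-1-\lambda_j}$ we have $C(b^{\nu+1}w\,dz)=b'dz$.

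Now let $\alpha\otimes dz\in N_U$. The conjugate spectral sequence over $U_k$ has locally free terms and degenerates at $\eta$, so it degenerates. As $U_k$ is affine, there is a relative de Rham class $y$ over $U_k$ with $\pi(y)=1\otimes\alpha$. Since $\epsilon'\alpha=\alpha$, also $\pi(uy)=1\otimes\alpha$. The element $uy\otimes b^{\nu+1}w\,dz$ lies in $\cN$, and by \eqref{e-c} its image under $c$ is $b'\alpha\otimes dz$. This proves the claim.

Because $p>\nu+1$, repeating the claim leads to a non-zero constant. Starting from the dehomogenisation $b$ of $h$, we obtain $e_1$ with $N_U\subseteq C^{e_1}(bN_U)$.

\smallskip\noindent\emph{Conclusion.}
The module $\Gamma$ is finitely generated over $k[x_0,\dots,x_r]$, and $C^{e_1}(h\Gamma)$ is a submodule. Apply the last inclusion to homogeneous generators of $\Gamma$, and clear the poles along $\Sigma$. This gives $\sigma^a\Gamma\subseteq C^{e_1}(h\Gamma)$ for some $a$. We conclude by \eqref{e-sigma}.
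\end{proof}

We can now prove Theorem \ref{t-intro} in its general form.

\begin{theorem}\label{t-main}
Consider the datum $(g\colon X\to Z;B,L)$, where
\begin{itemize}
\item $(X,B)$ is a complex projective klt pair,
\item $L$ is a semiample $\bQ$-Cartier $\bQ$-divisor, and $g$ is its fibration.
\end{itemize}
For almost all $\frp$ the following holds. Let $X_\eta$ be the generic fibre of $g_k$, let $i\geq0$, and let $m\geq1$ be an integer such that $N=K_X+B+mL$ is Cartier. For $s\in H^i(X_k,N_k)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $s|_{X_\eta}\in S^i(X_\eta,B_\eta;N_\eta)$;
\item[(b)] $s\in S^i(X_k,B_k;N_k)$;
\item[(c)] for every effective divisor $D$ on $X_k$ not dominating $Z_k$, and all large and divisible enough $e$, the class $s$ is in the image of
\[
C^e\colon H^i(X_k,K_{X_k}+B_k+p^emL_k-D)\to H^i(X_k,N_k).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a). If $r=\dim Z$ is zero there is nothing more to prove. We assume $r\geq1$, and that some $m$ as in the statement exists.

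Choose $a$ such that $aL$ is Cartier and is generated by $r+1$ sections $t_0,\dots,t_r$, which we regard as rational functions. They define a morphism $X\to Z\to\bP^r$ whose second arrow is finite. Let $\rho\colon X'\to X$ be a resolution of the normalisation of $X$ in $\bC(X)(t_0^{1/a},\dots,t_r^{1/a})$. Then $L'=\rho^*L$ is Cartier and is generated by the $t_j^{1/a}$. Thus $\cO(L')=g'^*\cO(1)$ for a surjection $g'\colon X'\to\bP^r$, whose generic fibre is the preimage of that of $g$.

Write $K_{X'}+B'=\rho^*(K_X+B)$. The divisor $B'$ is integral because $N$ and $L'$ are Cartier. Its coefficients are less than $1$ because $(X,B)$ is klt (\cite[Proposition 5.20]{KM}). Hence $B'\leq0$. Whenever $K_X+B+jL$ is Cartier we also have $\lceil jL\rceil=B+jL$. For such $j$, pull-back and trace of top forms therefore give
\begin{equation}\label{e-cover}
\cO_X(K_X+B+jL)\to\rho_*\cO_{X'}(K_{X'}+jL')\to\cO_X(K_X+B+jL),
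\end{equation}
with composition $\deg\rho$. The higher direct images of $\cO_{X'}(K_{X'}+jL')$ are zero, by relative Kawamata--Viehweg vanishing. Up to twisting by line bundles on $X$, only finitely many sheaves are involved. So all this persists for almost all $\frp$, and we may assume $p>\deg\rho$. The maps \eqref{e-cover} then commute with $C^e$.

Assume (a). Then the pull-back $s'\in H^i(X'_k,K_{X'_k}+mL'_k)$ is stable on the generic fibre of $g'_k$. We may enlarge $D$ so that it is the pull-back of a hypersurface of $\bP^r_k$. By Proposition \ref{p-smooth} applied to $g'$, for all $e\gg0$ the class $s'$ is the image under $C^e$ of a class of $K_{X'_k}+p^emL'_k-\rho^*D$. Taking the trace of this class and dividing by $\deg\rho$ gives (c).
\end{proof}

\section{Descent of \texorpdfstring{$F$}{F}-complements}

In this section $k$ is any algebraically closed field of characteristic $p>0$. We call a finite field extension \emph{tame} if it is contained in a Galois extension of degree prime to $p$. Every extension of degree less than $p$ is tame.

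\begin{lemma}\label{l-maschke}
Let $K\subseteq K'$ be a tame extension, let $q$ be a power of $p$, and let $\psi\colon K'\to K'$ be an additive map with $\psi(a^qx)=a\psi(x)$ for all $a,x\in K'$. Then every $\psi$-stable $K$-subspace $V\subseteq K'$ is the image of a $K$-linear projection commuting with $\psi$.
\end{lemma}

\begin{proof}
Let $\tilde K\supseteq K'$ be Galois over $K$, of degree prime to $p$. By separability $\tilde K=K\otimes_{K^q}\tilde K^q$. So the rule $\tilde\psi(x\otimes a^q)=\psi(x)\otimes a$ defines a Galois-equivariant extension of $\psi$ to $K'\otimes_K\tilde K\cong\prod\tilde K$. It satisfies $\tilde\psi(b^qx)=b\tilde\psi(x)$ for all $b$ in this ring. Taking $b$ idempotent shows that every factor is stable.

The stable subspace $V\otimes_K\tilde K$ has a complement which is a sum of factors, and the associated projection commutes with $\tilde\psi$. Its average over the Galois group descends to the required projection.
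\end{proof}

\begin{theorem}\label{t-descent}
Consider the datum $(h\colon X\to V;B,H)$, where
\begin{itemize}
\item $(X,B)$ is a projective $\bZ_{(p)}$-pair with $Q^0(X,B)=k$,
\item $h$ is a surjection onto a projective variety, and the algebraic closure of $k(V)$ in $k(X)$ is tame over $k(V)$,
\item $H$ is an ample $\bZ_{(p)}$-Cartier divisor with $-K_X-B\sim_{\bZ_{(p)}}h^*H$.
\end{itemize}
Then for every effective Cartier divisor $D$ on $V$ there are arbitrarily large $e$ and sections $t\in H^0(V,(p^e-1)H)$ vanishing along $D$, such that $T^e(h^*t)\neq0$.
\end{theorem}

\begin{proof}
Fix a power $q$ of $p$ such that $H_1=(q-1)H$ is very ample and $h^*H_1\sim(1-q)(K_X+B)$. Consider the finite extension of graded domains
\[
R:=\bigoplus_{j\geq0}H^0(V,jH_1)\subseteq S:=\bigoplus_{j\geq0}H^0(X,jh^*H_1).
\]
The traces $S_{qj+1}\to S_j$, extended by zero in the other degrees, define $\phi\colon S\to S$ with $\phi(a^qx)=a\phi(x)$. Since splittings can be iterated, $Q^0(X,B)=k$ implies that for every non-zero homogeneous $a\in S$ there are $b\in S$ and $l\geq1$ with $\phi^l(ab)=1$.

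Choose a non-zero homogeneous $\delta\in R$ of large degree vanishing along $D$, and put
\[
J:=\sum_{l\geq0}\phi^l(\delta R).
\]
This is a $\phi$-stable graded $R$-submodule of $S$. It is enough to show that $1\in J$. Indeed, then $\phi^l(t)$ is a non-zero constant for some homogeneous $t\in\delta R$, and $l$ is large because $\deg\delta$ is.

Let $K=k(V)$, let $K'$ be its algebraic closure in $k(X)$, and fix $0\neq\tau\in R_1$. Inverting the non-zero homogeneous elements of $R$ turns $R\subseteq S$ into $K[\tau^{\pm1}]\subseteq K'[\tau^{\pm1}]$. It turns $J$ into $J_0[\tau^{\pm1}]$ for some $K$-subspace $J_0\subseteq K'$, and $1\in J_0$ because $\delta\in J$. Moreover $\phi(\tau^{qj+1}x)=\tau^j\psi(x)$ for $x\in K'$, where $\psi(x):=\phi(\tau x)$. The subspace $J_0$ is $\psi$-stable.

Lemma \ref{l-maschke} gives a projection $\varpi\colon K'\to J_0$, and its $\tau$-linear extension commutes with $\phi$. As $S$ is finite over $R$, there is a non-zero homogeneous $a\in R$ with $a\varpi(S)\subseteq J$. Choose $b$ and $l$ with $\phi^l(ab)=1$. Then
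\[
1=\varpi(1)=\phi^l(a\varpi(b))\in J.\qedhere
\]
\end{proof}

A globally $F$-regular pair satisfies $Q^0=k$. We thus obtain a positive answer to the question of \cite[Section 8]{BBC} for tame morphisms.

\begin{corollary}\label{c-descent}
Let $(X,B)$ be a globally $F$-regular projective $\bZ_{(p)}$-pair. Let $h\colon X\to V$ be a finite surjection with $-K_X-B\sim_{\bZ_{(p)}}h^*H$, where $H$ is ample and $\bZ_{(p)}$-Cartier. If $k(X)$ is tame over $k(V)$, then $h^*\Lambda$ is an $F$-complement for some $\Lambda\in|H|_{\bZ_{(p)}}$.
\end{corollary}

Without tameness the answer is negative, in every characteristic.

\begin{example}\label{e-wild}
Let $h\colon\bP^1\to\bP^1$ be given by $z=x^p-x$. Choose $\beta\in\bZ_{(p)}$ with $1/p<\beta<2/p$, and put $H=\beta\cdot\infty$ and $B=(2-p\beta)\cdot\infty$. The toric log Fano pair $(\bP^1,B)$ is globally $F$-regular. With $K_{\bP^1}=\operatorname{div}(dx)$ we have $-K_{\bP^1}-B=h^*H$.

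A section of $(p^e-1)H$ is a polynomial $t(z)$ of degree at most $\beta(p^e-1)<p^e-1$. Since $dz=-dx$,
\[
T^e(h^*t)\,dx=C^e(t(z)\,dx)=-h^*C^e(t(z)\,dz)=0.
\]
So no $F$-complement is pulled back from $|H|_{\bZ_{(p)}}$.
\end{example}

\section{Comparison between different characteristics}

We now deduce Theorem \ref{t-introKGFR} and its consequences.

\begin{corollary}\label{c-KGFR}
Let $(X,B)$ be a complex projective klt pair such that $-K_X-B$ is semiample, with fibration $g\colon X\to Z$. For almost all $\frp$ the following are equivalent:
\begin{enumerate}
\item[(a)] a general fibre of $g_k$, with its boundary, is globally $F$-split;
\item[(b)] $(X_k,B_k)$ is globally $F$-split;
\item[(c)] $(X_k,B_k)$ is $K$-globally $F$-regular.
\end{enumerate}
\end{corollary}

\begin{proof}
For almost all $\frp$, the morphism $g_k$ is the fibration of $-K_{X_k}-B_k$, its general fibre is normal, and $K_{X_k}+B_k\sim_{\bZ_{(p)},Z_k}0$. No member of $|-m(K_{X_k}+B_k)|$ dominates $Z_k$. Apply Theorem \ref{t-main} with $L=-K_X-B$, $m=1$, $i=0$ and $s=1$, together with Remark \ref{r-hasse}.
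\end{proof}

\begin{theorem}\label{t-Q0y}
Consider the datum $(f\colon X\to Y;B)$, where
\begin{itemize}
\item $(X,B)$ is a complex projective pair and $f$ is a fibration,
\item $\bB(-K_X-B)$ does not dominate $Y$.
\end{itemize}
Let $y\in Y$ be general, and assume that $(X_y,B_y)$ is klt. For almost all $\frp$, we have $Q^0_y(X_k,B_k)=k$ if and only if $(X_{y,k},B_{y,k})$ is $K$-globally $F$-regular.
\end{theorem}

\begin{proof}
Put $L=-K_X-B$, so that $L_y$ is semiample. If $Q^0_y(X_k,B_k)=k$, the fibre is globally $F$-split, and Corollary \ref{c-KGFR} applies to it.

For the converse, let $r=\kappa(X_y,L_y)$. For divisible enough $a$, there are sections $t_0,\dots,t_r\in H^0(X,aL)$ without common zeros on $X_y$. They define a surjection $h\colon X_y\to\bP^r$. For almost all $\frp$, the finite part of the Stein factorisation of $h_k$ has degree less than $p$. So Theorem \ref{t-descent} applies to $h_k$, with $H=\frac1a\cO(1)$.

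Let $R'$ be the image of $\bigoplus_jH^0(X_k,jaL_k)$ in the section ring of the fibre. It is a domain, finite over $k[t_0,\dots,t_r]$. Let $D\sim mL_k$ be effective and not contain the fibre. Replacing $D$ by a multiple, we may assume that its equation restricts to a non-zero homogeneous element $\delta\in R'$. The constant term of a homogeneous integral equation of least degree for $\delta$ is a non-zero form $\delta'\in\delta R'\cap k[t_0,\dots,t_r]$.

By Theorem \ref{t-descent}, for arbitrarily large $e$ there is a multiple $t$ of $\delta'$ in $k[t_0,\dots,t_r]$ with $T^e(t)\neq0$. As $t\in\delta R'$, it is the restriction of a section of $(p^e-1)L_k$ vanishing along $D$.
\end{proof}

\begin{remark}
We may take $y$ generic over the field of definition of $f$. It follows that the equivalence holds at all closed points of a dense open subset of a model of $Y$. By Corollary \ref{c-KGFR} and Remark \ref{r-hasse}, after shrinking this subset the condition is open on each $Y_k$. Thus, when it holds at one of these points, it holds at a general point of $Y_k$. This is the form in which it enters the Iitaka-type inequality of \cite{BBC}.
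\end{remark}

\begin{corollary}\label{c-equiv}
Conjectures \ref{c-bbc}(A) and \ref{c-bbc}(B) are both equivalent to the following statement.
\begin{enumerate}
\item[(C)] Every complex projective klt pair with $K_X+B\sim_{\bQ}0$ is globally $F$-split modulo a dense set of primes.
\end{enumerate}
More precisely, (B) holds for a given pair if (C) holds for one general fibre of its anticanonical fibration, and (A) holds for a given fibration if and only if (B) holds for $(X_y,B_y)$.
\end{corollary}

\begin{proof}
The precise statements follow from Corollary \ref{c-KGFR} with Remark \ref{r-hasse}, and from Theorem \ref{t-Q0y}. Hence (C) implies (B), and (B) implies (A). Finally, (A) for the projection $X\times\bP^1\to\bP^1$ gives (C).
\end{proof}

\subsection{Examples}

We first record the cases in which no conjecture is needed.

\begin{corollary}\label{c-uncond}
Assume that the coefficients of $B$ are of the form $1-1/l$ with $l$ a positive integer; for instance, $B=0$.
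\begin{enumerate}
\item[(i)] Conjecture \ref{c-bbc}(A) holds if $\kappa(X_y,-K_{X_y}-B_y)\geq\dim X_y-2$. In particular, it holds in relative dimension at most two.
\item[(ii)] Conjecture \ref{c-bbc}(B) holds if $\kappa(X,-K_X-B)\geq\dim X-2$. In particular, it holds for threefolds with $K_X+B\not\equiv0$.
\end{enumerate}
For arbitrary $B$, if $-K_{X_y}-B_y$ is big, then the conclusion of (A) holds for almost all $\frp$.
\end{corollary}

\begin{proof}
By Corollary \ref{c-equiv}, we need (C) for a pair of dimension at most two with standard coefficients. Its index-one cover is crepant, with no boundary and trivial canonical divisor. The minimal resolution of the cover is a point, an elliptic curve, an abelian surface or a K3 surface.

Over a number field, each of these has infinitely many ordinary reductions (\cite{Ogus1,JR,BZ}). Every non-empty open subset of $\Spec(A)$ has a point with values in a number field, so the ordinary reductions are dense. At almost all of them, the Cartier operator is non-zero on the volume form of the cover. As $C$ commutes with separable pull-back, the pair itself is then globally $F$-split.

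For the last assertion, the general anticanonical fibre is a point, and we apply Corollary \ref{c-KGFR} and Theorem \ref{t-Q0y}.
\end{proof}

The main theorem also determines the Frobenius-stable pluricanonical forms, which appear in the work of Patakfalvi and Ejiri on Iitaka's conjecture (\cite{Pat,Eji}).

\begin{corollary}
Let $(X,B)$ be a complex projective klt pair with $K_X+B$ semiample. For almost all $\frp$, and all $m\geq2$ such that $N=m(K_X+B)$ is Cartier,
\[
S^0(X_k,B_k;N_k)=
\begin{cases}
H^0(X_k,N_k)&\text{if a general Iitaka fibre is globally $F$-split,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\begin{proof}
A non-zero section of $N_k$ trivialises $N_k$ on the generic Iitaka fibre. So it is stable there if and only if that fibre is globally $F$-split. Apply Theorem \ref{t-main} with $L=K_X+B$, and Remark \ref{r-hasse}.
\end{proof}

\end{document}
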